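\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOper\
ator{\rk}{rk}
\DeclareMathOperator{\Sel}{Sel}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
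\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title{Mordell--Weil ranks determine simple superelliptic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zarhin asked whether an abelian variety over a number field is determined up to isogeny by its Mordell--Weil ranks over all finite extensions. We prove that these ranks determine, among all abelian varieties, the geometric isogeny class of every geometrically simple Jacobian of a hyperelliptic curve or, more generally, of a cyclic cover of the line of prime degree. For almost all hyperelliptic curves of each genus, they determine the isogeny class over the ground field. The proof is a descent of arbitrary depth in a thin family of twists, carried out over a number field that is built to imitate a finite field. Its inputs include noncommutative ranks of matrix spaces and Kai's theorem on linear patterns of primes.
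\end{abstract}

\maketitle

\section{Introduction}

\subsection{Zarhin's question}
Call abelian varieties $A$ and $B$ over a number field $K$ \emph{rank equivalent} if
\[
\rk A(L) = \rk B(L) \qquad \text{for every finite extension $L/K$.}
\]
Isogenous abelian varieties are rank equivalent, and Zarhin asked in \cite{ZP89} whether the converse holds (see also \cite{MR15}). By Faltings \cite{Fal83}, the Galois action on the torsion of $A(\ov{K})$ determines the isogeny class. The question is whether the action on $A(\ov{K}) \otimes \bQ$ does so, too.

\subsection{What parity gives}
Conjecturally, the parity of a rank is given by a root number, so one first asks what can be read off from root numbers. Kisilevsky \cite{Kis04} showed that for elliptic curves over $\bQ$ the root numbers over quadratic fields determine the conductor modulo squares. \v{C}esnavi\v{c}ius \cite[Thm.~1.7]{Ces18} extended this to all abelian varieties over global fields by computing local root numbers in unramified extensions.

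Parity cannot go much further: for instance, abelian varieties of the same dimension with everywhere good reduction have the same root numbers over every extension. Statistical results such as those of \cite{Smi22} concern typical twists, whose ranks are expected to be dictated by parity. Variants of the question with Selmer groups in place of ranks were studied in \cite{MR15} and \cite{Chi20}, but Selmer groups also see Shafarevich--Tate groups. To separate $A$ from $B$ by ranks in general, one needs an extension in which $A$ acquires a point that parity does not predict, together with a proof that $B$ acquires none.

\subsection{Descent in thin families}
If $A$ is the Jacobian of $y^\ell = f(x)$, then the fields generated by $f(t)^{1/\ell}$ are natural candidates. Selmer groups in such families can be controlled by making the linear factors of $f(t)$ nearly prime. This idea goes back to Swinnerton-Dyer (see \cite{CSS98}). It became unconditional over all number fields with Kai's theorem \cite{Kai23}, and was applied to ranks in \cite{KP24} and \cite{Zyw25}. These works use a first descent. That is not enough for us: if $A[\ell^k] \simeq B[\ell^k]$, then a point on a twist of $A$ gives cohomology classes for the same twist of $B$, and these may survive many descents. Nor may we replace $A$ by an isogenous variety, which typically is no longer a Jacobian.

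The goal of this paper is to carry out the higher descents. We call a curve of positive genus \emph{superelliptic} if over $\ov{\bQ}$ it is a cyclic cover of $\bP^1$ of prime degree; this includes hyperelliptic curves.

\begin{thm}[\S\ref{main-pf}] \label{main}
Let $A$ be an abelian variety over a number field $K$ such that every simple isogeny factor of $A_{\ov{K}}$ is isogenous to the Jacobian of a superelliptic curve. Then every abelian variety over $K$ that is rank equivalent to $A$ is isogenous to $A$ over $\ov{K}$.
\end{thm}

The dimension is arbitrary, and nothing is assumed about Galois images, endomorphisms, reduction types, or the second abelian variety. For general hyperelliptic curves we also descend the isogeny, and so answer Zarhin's question as he posed it.

\begin{thm}[\S\ref{ground-pf}] \label{ground}
Let $f \in K[x]$ be separable of degree $n \ge 5$, let $\Delta$ be its discriminant, and let $J$ be the Jacobian of $y^2 = f(x)$. Suppose that either
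\begin{enumerate}[label={\upshape(\roman*)}]
\item the Galois group of $f$ is $A_n$, or
\item the Galois group of $f$ is $S_n$ and, for some finite place $v \nmid 2$, the polynomial $f$ is $v$-integral with unit leading coefficient and $\ord_v \Delta = 1$.
\end{enumerate}
Then every abelian variety over $K$ that is rank equivalent to $J$ is isogenous to $J$ over $K$.
\end{thm}

\begin{rem}
For fixed $n$, condition (ii) holds for a density one set of monic $f \in \bZ[x]$ ordered by height. In case (ii), the last step of the proof, which separates $J$ from its quadratic twist by $\Delta$, uses the finiteness of Shafarevich--Tate groups over number fields. This is a recent theorem of OpenAI, which we quote from \cite[\S1]{Geh26}. Nothing else in the paper depends on it.

We do not settle Zarhin's question for all abelian varieties: our method needs a superelliptic curve to supply the points, and it does not distinguish two simple factors of the same Jacobian.
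\end{rem}

Both theorems rest on the following result, or rather on its sharper form, Theorem \ref{sharp}.

\begin{thm}[\S\ref{key-pf}] \label{key}
Let $J$ be the Jacobian of a superelliptic curve of degree $\ell$ over $K$, and let $B \neq 0$ be an abelian variety over $K$ with $\Hom_{\ov{K}}(J, B) = 0$. There are a finite extension $F/K$ and a cyclic extension $L/F$ of degree $\ell$ such that
\[
\rk J(L) > \rk J(F) \qquad \text{and} \qquad \rk B(L) = \rk B(F).
\]
\end{thm}

\subsection{An overview of the proof of Theorem \ref{key}}
Our model is the function field case, in which Selmer groups are essentially \'{e}tale cohomology groups, as in \cite{Ces18}. If $J$ and $B$ are defined over $\bF_q$, then the $\ell^r$-Selmer group of the twist of $B$ by $f(x)$ over $\bF_q(x)$ is governed by the Frobenius equivariant maps $J[\ell^r] \to B[\ell^r]$. We choose a $\gamma \in \Gal(\ov{K}/K)$ that has no common eigenvalue on the Tate modules of $J$ and $B$, and we reproduce this description over a number field, with $\gamma$ as the Frobenius.
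\begin{itemize}
\item In \S\ref{field} we build a field $F$ whose Galois group acts on the $\ell^r$-torsion through $\gamma$, by way of an unramified cyclic extension $\wt{F}/F$. This is the analogue of a constant extension.
\item The local conditions above $\ell$ have no counterpart over $\bF_q(x)$. After an isogeny they satisfy a semistability condition, and the linear algebra of \S\ref{linear} then provides, over a further extension, a Lagrangian subspace that is transverse to them.
\item In \S\ref{fiber} we realize this Lagrangian by auxiliary primes, chosen as in the work of Mazur and Rubin \cite{MR10}, and we select $t \in F$ by Kai's theorem. This completes the first descent.
\item In \S\ref{higher} we show by induction that the $\ell^r$-Selmer group of the twist of $B$ is essentially visible, in the sense of \cite{CM00}, from the point on the twist of $J$. As in Stallings's theorem \cite{Sta65}, a surjectivity on $H^1$ and an injectivity on $H^2$ with trivial coefficients suffice at every level.
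\end{itemize}

\subsection{Notation}
We write $G_F$ for the absolute Galois group of a field $F$, and $F_v$ for the completion of a number field $F$ at a place $v$. We fix a prime $\ell$ and a primitive $\ell$-th root of unity $\zeta$, and we set
\[
\cO := \bZ[\zeta], \qquad \lambda := 1 - \zeta.
\]
If $\zeta \in F$, then we identify $F^\times/F^{\times \ell}$ with $\Hom(G_F, \bF_\ell)$ by sending $d$ to the character $\chi_d$ with $\sigma(d^{1/\ell}) = \zeta^{\chi_d(\sigma)} d^{1/\ell}$. Angle brackets denote $\bF_\ell$-spans. For a number field $F \ni \zeta$, we set $H_v := F_v^\times/F_v^{\times \ell}$ and write $(\ ,\ )_v$ for the $\bF_\ell$-valued Hilbert symbol on $H_v$. It is nondegenerate, and it is alternating if $\mu_{\ell^2} \subset F_v$. If $v \nmid \ell$ and $a$ is unramified, then $(a, b)_v = \pm \ord_v(b) \cdot a(\Frob_v)$. By \emph{reciprocity} we mean the relation $\sum_v (a, b)_v = 0$ for $a, b \in F^\times$.

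\section{Lagrangians transverse to a balanced subspace} \label{linear}

The goal of this section is Proposition \ref{lagr}, which will take care of the local conditions at the bad places. Vector spaces are finite dimensional over $k := \bF_\ell$. We fix a symplectic space $H$ of dimension $2m$, and we write $H^n = H \otimes k^n$ for the orthogonal sum of $n$ copies of $H$.

\subsection{Balanced subspaces}
For a vector space $V$, we call a subspace $W \subset H \otimes V$ \emph{balanced} if
\[
\dim\left(W \cap (H \otimes V')\right) \le m \dim V' \qquad \text{for every subspace $V' \subset V$,}
\]
with equality for $V' = V$. We will use this condition through the following characterization of matrix spaces of full noncommutative rank.

\begin{thm}[\cite{FR04}, \cite{IQS18}] \label{nc}
Let $Y$ and $Y'$ be vector spaces of the same dimension, and let $\cB \subset \Hom(Y, Y')$ be a subspace. Suppose that for every subspace $Y_0 \subset Y$ the span $\cB Y_0$ of the images of $Y_0$ has dimension at least $\dim Y_0$. Then, for some $j \ge 1$, the space $\cB \otimes \mathrm{Mat}_j(k)$ contains an isomorphism $Y \otimes k^j \to Y' \otimes k^j$.\footnote{The statement over $k$ follows from the one over $\ov{k}$. The largest $Y_0$ that maximizes $\dim Y_0 - \dim \cB Y_0$ is Galois stable, so the hypothesis persists over $\ov{k}$. Moreover, $\mathrm{Mat}_j(k') \subset \mathrm{Mat}_{j[k' : k]}(k)$ for a finite extension $k'/k$.}
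\end{thm}

\begin{lemma} \label{half}
If $W \subset H \otimes V$ is balanced, then there are a $j \ge 1$ and a subspace $U_1 \subset H^j$ with
\[
(U_1 \otimes V) \cap W^j = 0 \qquad \text{and} \qquad (U_1^\perp \otimes V) \cap W^j = 0.
\]
\end{lemma}

\begin{proof}
We first show that for every balanced $W$ there are $j$ and $U_1$ with
\begin{equation} \label{compl}
(U_1 \otimes V) \oplus W^j = H^j \otimes V.
\end{equation}
The spaces $Y := V^m$ and $Y' := (H \otimes V)/W$ have the same dimension. Let $\cB$ consist of the maps $(v_1, \dotsc, v_m) \mapsto \sum h_i \otimes v_i$ with $h_i \in H$. For $Y_0 \subset Y$, let $V' \subset V$ be spanned by the coordinates of the elements of $Y_0$. Then $\cB Y_0$ is the image of $H \otimes V'$, so
\[
\dim \cB Y_0 \ge 2m \dim V' - m \dim V' \ge \dim Y_0.
\]
The isomorphism given by Theorem \ref{nc} is induced by a linear map $k^m \otimes k^j \to H \otimes k^j$, and the image $U_1$ of this map satisfies \eqref{compl}.

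The annihilator $W^\perp \subset H \otimes V^*$ is also balanced. Indeed, if $V'' \subset V^*$ is the annihilator of $V' \subset V$, then $W^\perp \cap (H \otimes V'')$ is the annihilator of $W + H \otimes V'$, so its dimension is
\[
m \dim V'' + \dim\left(W \cap (H \otimes V')\right) - m \dim V'.
\]
By filtering a subspace of $V \oplus V^*$ by its intersection with $V$, we see that $W \oplus W^\perp \subset H \otimes (V \oplus V^*)$ is balanced, too. We apply \eqref{compl} to it. The resulting $U_1$ satisfies \eqref{compl} for both $W$ and $W^\perp$, and passing to annihilators in the second equality gives $(U_1^\perp \otimes V) \cap W^j = 0$.
\end{proof}

\begin{prop} \label{lagr}
If $W \subset H \otimes V$ is balanced, then there are an $n \ge 1$ and a Lagrangian subspace $U \subset H^n$ with $(U \otimes V) \cap W^n = 0$.
\end{prop}

\begin{proof}
With $j$ and $U_1$ as in Lemma \ref{half}, set $n := 4j$, so that $H^n = H^j \otimes k^4$. For every $\ell$, the standard bilinear form on $k^4$ has a plane $I$ with $I = I^\perp$. Then $H^j \otimes I$ is a Lagrangian of $H^n$. Every subspace of a Lagrangian is its intersection with some other Lagrangian, so there is a Lagrangian $U$ with
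\[
U \cap (H^j \otimes I) = U_1 \otimes I.
\]
Since $U$ is orthogonal to $U_1 \otimes I$, its image in $H^j \otimes (k^4/I)$ lies in $U_1^\perp \otimes (k^4/I)$. Thus, by the second equality of Lemma \ref{half}, an element of $(U \otimes V) \cap (W^j \otimes k^4)$ vanishes modulo $I$. It then lies in $((U_1 \otimes V) \cap W^j) \otimes I = 0$.
\end{proof}

\section{A number field that imitates a finite field} \label{field}

In this section we fix the setup of \S\S\ref{field}--\ref{higher} and construct, in Proposition \ref{F}, the field over which the descent will take place.

\subsection{The curve} \label{curve}
Let $K'/K$ be an extension of number fields with $\zeta \in K'$, and let $X$ be the smooth projective curve over $K'$ given by
\begin{equation} \label{model}
y^\ell = f(x) = (x - e_1)^{a_1} \dotsm (x - e_s)^{a_s},
\end{equation}
where $s \ge 2$, the $e_i \in K'$ are distinct, $0 < a_i < \ell$, and $\ell \nmid a_1 + \dotsb + a_s$. Every superelliptic curve of degree $\ell$ has such a model over some number field. There is a unique point $\infty \in X(K')$ above $x = \infty$, and the genus of $X$ is $(\ell - 1)(s - 1)/2$. The automorphism $(x, y) \mapsto (x, \zeta y)$ makes $\cO$ act on the Jacobian $J$ of $X$, and $T_\ell J$ is free of rank $s - 1$ over $\cO \otimes \bZ_\ell$. We recall the usual description of $\lambda$-descent on $J$ (compare with \cite{Sch98}).

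\begin{lemma} \label{kummer}
The group $G_{K'}$ acts trivially on $J[\lambda]$. For an extension $L/K'$ and a point $(t, y) \in X(L)$ with $y \neq 0$, the points $P' \in J(\ov{L})$ with $\lambda P' = [(t, y) - \infty]$ generate the field
\[
L\big((t - e_1)^{1/\ell}, \dotsc, (t - e_s)^{1/\ell}\big).
\]
\end{lemma}

\begin{proof}
The functions $(x - e_i)^{1/\ell}$ define a geometrically connected cover $Y \to \bP^1$ with group $(\bZ/\ell\bZ)^s$ that factors through $X$. Its nontrivial inertia groups have order $\ell$, as does its decomposition group at infinity. Thus, $Y \to X$ is \'{e}tale and splits completely above $\infty$. Since $Y \to \bP^1$ is abelian, the group of $Y \to X$ is a quotient of $T_\ell J/\lambda T_\ell J$. Both have order $\ell^{s - 1}$, so $Y \to X$ is the pullback of $\lambda \colon J \to J$ along the Abel--Jacobi map based at $\infty$. The claims follow by taking fibers.
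\end{proof}

\subsection{The element $\gamma$} \label{gamma}
Let $B \neq 0$ be an abelian variety over $K$. Let $\cI$ be the set of isomorphism classes of abelian varieties over $K$ that receive a $K$-isogeny of $\ell$-power degree from $B$; it is finite by \cite{Fal83}. We assume given a $\gamma \in G_{K'}$ such that
\begin{enumerate}[label={\upshape(\roman*)}]
\item the characteristic polynomials of $\gamma$ on $T_\ell J$ and on $T_\ell B$ have no common root, and
\item $\gamma$ acts trivially on $B'[\ell]$ for every $B' \in \cI$.
\end{enumerate}
We fix an $r \ge 2$ such that $\ell^{r - 2}$ lies in the ideal that these two polynomials generate over $\bZ_\ell$. None of this changes if $B$ is replaced by another member of $\cI$.

\begin{prop} \label{F}
After replacing $B$ by a member of $\cI$, we can find a totally imaginary number field $F \supset K'$, a finite set $S$ of finite places of $F$, and a cyclic extension $\wt{F}/F$ of $\ell$-power degree $N > 1$ with the following properties.
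\begin{enumerate}[label={\upshape(\alph*)}]
\item The group $G_F$ acts on $B[\ell^{r + 1}]$, on $J[\ell^r]$, and on $\mu_{\ell^2}$ through $\Gal(\wt{F}/F)$, and a generator of the latter acts on all three as $\gamma$ does. In particular, $V := B[\ell]$ is a trivial $G_F$-module. The operator $1 + \gamma + \dotsb + \gamma^{N - 1}$ kills $B[\ell^r]$.
\item The extension $\wt{F}/F$ is everywhere unramified, and it splits completely at every $v \in S$.
\item If $v \not\in S$ is finite, then $v \nmid \ell$, both $B$ and $J$ have good reduction at $v$, the $e_i$ are $v$-integral, and the residue field at $v$ has more than $s$ elements.
\item Set $H := \bigoplus_{v \in S} H_v$ and
\[
\textstyle W := \bigoplus_{v \in S} \Ker\left(H^1(F_v, V) \to H^1(F_v, B)\right) \subset H \otimes V.
\]
The symplectic space $H$ has a Lagrangian $U$ with $(U \otimes V) \cap W = 0$.
\end{enumerate}
\end{prop}

\begin{proof}
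The element $\gamma$ is trivial on $J[\lambda]$, $B[\ell]$, and $\mu_\ell$, so it acts on the three Tate modules through a pro-$\ell$ group. We may therefore replace it by its $\ell$-primary part. It has infinite order, since otherwise it would be the identity or a complex conjugation, and would have the eigenvalue $1$ on both $T_\ell J$ and $T_\ell B$.

Choose a finite Galois extension $F_1/K$ that contains $K'$ and splits $J[\ell^r]$, $\mu_{\ell^2}$, and $B'[\ell^{r + 1}]$ for every $B' \in \cI$. Take it so large that the order $N$ of $\gamma|_{F_1}$ is divisible by $\ell^r$ times the order of $\gamma$ on each $B'[\ell^r]$. Let $\cP$ be a finite set of rational primes that contains the primes ramified in $F_1$ and is so large that the conditions in (c) hold at all places of $K'$ away from $\cP$.

For every $n$, there is a totally real cyclic field $\bQ_{(n)}$ of degree $n$ that splits at $\cP$ and is ramified, totally, at a single prime $q$, which we may take to be large: choose $q$ to split in $\bQ(\mu_{2n}, p^{1/n} : p \in \cP)$ and use the degree $n$ subfield of $\bQ(\mu_q)$. We set
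\[
\wt{F} := F_1 \bQ_{(N)}, \qquad \text{so that} \qquad \Gal(\wt{F}/K) = \Gal(F_1/K) \times \bZ/N\bZ.
\]
We let $F$ be the fixed field of $(\gamma|_{F_1}, 1)$, and we let $S$ be the set of its places above $\cP$. The subgroup generated by $(\gamma|_{F_1}, 1)$ meets both factors trivially. The decomposition groups above $\cP$ and infinity lie in the first factor, and the other inertia groups lie in the second. Thus, $F$ is totally imaginary and (a)--(c) hold for every member of $\cI$.

Next, we choose $B \in \cI$ so that $W$ is balanced. For an isogeny $\phi$ of $\ell$-power degree between abelian varieties over $F$, write $\phi_v$ for its effect on $F_v$-points and set
\[
h(\phi) := \sum_{v \in S} \log_\ell \frac{\#\Coker \phi_v}{\#\Ker \phi_v} - \frac{[F : \bQ]}{2} \log_\ell \deg \phi.
\]
The function $h$ is additive in compositions, and it vanishes on endomorphisms. Indeed, for an endomorphism the ratio at $v$ is $|\det \Lie \phi|_v^{-1}$, as one sees by comparing Haar measures. The number $\det \Lie \phi$ is a unit away from $\ell$ and has normalized absolute value $\deg \phi$ at each complex place, so the product formula gives $h(\phi) = 0$. It follows that $h(\phi)$ depends only on the source and the target of $\phi$. Since $\cI$ is finite, we may choose $B \in \cI$ so that
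\begin{equation} \label{max}
h(\phi) \le 0 \qquad \text{for every $K$-isogeny $\phi \colon B \to B'$ of $\ell$-power degree.}
\end{equation}

We have $\dim H = 2m$ with $m = \#S + [F : \bQ]/2$. For a subspace $V' \subset V$ and the isogeny $\phi \colon B_F \to B_F/V'$, the intersection $W \cap (H \otimes V')$ is $\bigoplus_{v \in S} \Coker \phi_v$, so
\[
\delta(V') := \dim\left(W \cap (H \otimes V')\right) - m \dim V' = h(\phi).
\]
In particular, $\delta(V) = 0$. By (b), the analogue of $h(\phi)$ over $\wt{F}$ is $N h(\phi)$. Since $\wt{F}/K$ is Galois, we conclude that $\delta(\sigma V') = \delta(V')$ for $\sigma \in G_K$. Moreover, from the definition,
\[
\delta(V' + V'') + \delta(V' \cap V'') \ge \delta(V') + \delta(V''),
\]
so there is a largest subspace at which $\delta$ attains its maximum. This subspace is $G_K$-stable, so the maximum is $0$ by \eqref{max}. Thus, $W$ is balanced.

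Finally, let $n$ be as in Proposition \ref{lagr}. Replace $F$ and $\wt{F}$ by their composita with a field $\bQ_{(n)}$ whose ramified prime is unramified in $\wt{F}$, and replace $S$ by the set of places above it. This preserves (a)--(c) and replaces $(H, W)$ by $(H^n, W^n)$, so it achieves (d).
\end{proof}

\begin{rem}
The numbers $h(\phi)$ are logarithms of Tamagawa ratios, which also govern the behavior of Selmer groups in \cite{Smi22}. Choosing $B$ by \eqref{max} is analogous to minimizing the Faltings height in an isogeny class, for which see \cite{Rem22}.
\end{rem}

\section{The choice of the twist and the first descent} \label{fiber}

We keep the data of Proposition \ref{F}. The goal of this section is to choose $t \in F$ so that the first descent on the twist of $B$ by $f(t)$ produces only explicitly known classes; this is Proposition \ref{first}.

We write $\gamma$ also for the generator of $\Gal(\wt{F}/F)$ in Proposition \ref{F}~(a), and we let
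\[
\chi_\gamma \colon G_F \to \Gal(\wt{F}/F) \to \bF_\ell
\]
be the character with $\chi_\gamma(\gamma) = 1$. We write $(\ ,\ )_S$ for the symplectic form on $H$.

\subsection{Frames}
A \emph{frame} is a finite set $T$ of primes of $F$ outside $S$ that split completely in $\wt{F}$, together with a uniformizer $\pi_v$ for each $v \in T$. It defines the finite group
\[
Z(T) := \{ a \in F^\times/F^{\times \ell} : \text{$a$ is unramified outside $S \cup T$, and $a \in \langle \pi_v \rangle \subset H_v$ for $v \in T$} \}.
\]
We let $Z_0(T)$ and $U(T)$ be the kernel and the image of $Z(T) \to H$, so that $\chi_\gamma \in Z_0(T)$.

By Poitou--Tate duality \cite[I.4.10]{Mil06}, for a finite $\Sigma \supset S$ the image in $\bigoplus_{v \in \Sigma} H_v$ of the classes unramified outside $\Sigma$ is its own orthogonal complement. Since each $\langle \pi_v \rangle \subset H_v$ is Lagrangian, so is $U(T) \subset H$.

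\begin{lemma} \label{frame}
There is a frame $T$ with $Z_0(T) = \langle \chi_\gamma \rangle$ and $U(T) = U$.
\end{lemma}

\begin{proof}
We start with $T = \emptyset$ and add one prime at a time. Since $\wt{F}/F$ is cyclic, the Chebotarev density theorem shows that every functional on $Z(T)$ that kills $\chi_\gamma$ has the form $a \mapsto a(\Frob_v)$ for some $v \not\in S \cup T$ that splits completely in $\wt{F}$.

Suppose that there is an $a \in Z_0(T) \setminus \langle \chi_\gamma \rangle$. Choose such a $v$ with $a(\Frob_v) \neq 0$, and choose any $\pi_v$. For $b \in Z(T \cup \{v\})$, reciprocity gives $(a, b)_v = 0$, so $b$ is unramified at $v$, and hence is trivial at $v$. Thus, $Z_0(T \cup \{v\}) \subsetneq Z_0(T)$. By repeating this we reach $Z_0(T) = \langle \chi_\gamma \rangle$.

Now suppose that there is an $h \in U \setminus U(T)$. Choose $v$ with $a(\Frob_v) = (a, h)_S$ for every $a \in Z(T)$. Let $Z'$ be defined like $Z(T)$ but with no condition at $v$. As above, its image $U'$ in $H \oplus H_v$ is Lagrangian. Let $H_v^{\mathrm{ur}} \subset H_v$ be the unramified line. The image of $Z(T)$ in $H \oplus H_v$ is $U' \cap (H \oplus H_v^{\mathrm{ur}})$, whose orthogonal complement is $U' + H_v^{\mathrm{ur}}$. By the choice of $v$, this complement contains $(h, h_v)$ for some ramified $h_v \in H_v$. Therefore, some $b \in Z'$ maps to $h \in H$ and is ramified at $v$. We choose $\pi_v$ so that $\langle \pi_v \rangle = \langle b \rangle$ in $H_v$. Then
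\[
Z(T \cup \{v\}) = \langle b \rangle \oplus \{ a \in Z(T) : (a, h)_S = 0 \}.
\]
Consequently, $Z_0(T \cup \{v\}) = \langle \chi_\gamma \rangle$ and $U(T \cup \{v\}) = \langle h \rangle \oplus (U(T) \cap h^\perp)$. The latter contains both $U(T) \cap U$ and $h$, so after finitely many such steps $U(T) = U$.
\end{proof}

We fix a frame $T$ as in Lemma \ref{frame}. To choose $t$, we use the qualitative form of Kai's number field version of the Green--Tao--Ziegler theorem.

\begin{thm}[{\cite[\S13]{Kai23}}] \label{kai}
Let $\Sigma$ be a finite set of finite places of $F$, and let $R \subset F$ be the ring of $\Sigma$-integers. Let $\Lambda_0, \dotsc, \Lambda_s \in R[x, z]$ be pairwise nonproportional linear forms whose product, for each maximal ideal $\fp \subset R$, is not identically zero on $(R/\fp)^2$. Then the pairs $(x, z) \in R^2$ for which the $\Lambda_i(x, z)$ generate distinct maximal ideals of $R$ are dense in $\prod_{v \in \Sigma} F_v^2$.
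\end{thm}

\subsection{Twists} \label{twists}
For $d \in F^\times$ and an abelian variety $C$ over $F$ with an $\cO$-action, we let $C_d$ be the form of $C$ for which $\sigma \in G_F$ acts on $C(\ov{F})$ as $\zeta^{-\chi_d(\sigma)} \sigma$. If $d = f(t) \neq 0$ with $t \in F$, then
\[
P := [(t, d^{1/\ell}) - \infty] \qquad \text{lies in} \qquad J_d(F).
\]
We abbreviate $(B \otimes_{\bZ} \cO)_d$ by $B_d$. If $L := F(d^{1/\ell})$ has degree $\ell$ over $F$, then
\begin{equation} \label{new-rank}
\rk B_d(F) = \rk B(L) - \rk B(F).
\end{equation}
The element $\ell/\lambda$ is part of a $\bZ$-basis of $\cO$, so the map $b \mapsto b \otimes (\ell/\lambda)$ exhibits $B$ as a direct factor of $B \otimes \cO$. We use this map to identify $V$ with $B_d[\lambda]$.

\begin{prop} \label{t}
There are a $t \in F$ and distinct primes $\fp_0, \dotsc, \fp_s$ outside $S \cup T$ such that, with $d := f(t)$, the following hold.
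\begin{enumerate}[label={\upshape(\alph*)}]
\item For $1 \le i \le s$, the class of $t - e_i$ in $H_v$ is trivial if $v \in S$ and equals that of $\pi_v^{-1}$ if $v \in T$. Outside $S \cup T$, the divisor of $t - e_i$ is $\fp_i - \fp_0$.
\item For $0 \le i \le s$, we have $\chi_\gamma(\Frob_{\fp_i}) \neq 0$.
\item The point $P \in J_d(F)$ has infinite order and lies in $\ell^r J_d(F_v)$ for every $v \in S \cup T$.
\end{enumerate}
\end{prop}

\begin{proof}
For $v \in S \cup T$, consider the $t \in F_v^\times$ whose class in $H_v$ is the one prescribed in (a). If $|t|_v$ is large, then every $t - e_i$ has the same class, so the twist $J_d$ over $F_v$ does not depend on $t$. As $|t|_v \to \infty$, the point $P$ is nonzero and tends to $0$ in $J_d(F_v)$, and a small neighborhood of $0$ is torsion free and lies in $\ell^r J_d(F_v)$. Thus, (c) and the local conditions in (a) hold as soon as $t$ is close to a suitable $t_v \in F_v$ for each $v \in S \cup T$.

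Choose a prime $\fc \not\in S \cup T$ with $\chi_\gamma(\Frob_\fc) \neq 0$. By Proposition \ref{F}~(c), Theorem \ref{kai} applies to
\[
\Sigma := S \cup T \cup \{\fc\}, \qquad \Lambda_0 := z, \qquad \Lambda_i := x - e_i z \quad (1 \le i \le s),
\]
and there are points of $F_\fc^2$ at which every $\Lambda_i$ has valuation $1$. We take $(x, z)$ close to such a point at $\fc$ and close to $(t_v, 1)$ at each $v \in S \cup T$. We let $\fp_i$ be the prime generated by $\Lambda_i(x, z)$, and we set $t := x/z$. Then (a) and (c) hold. The character $\chi_\gamma$ is everywhere unramified and is trivial at $S \cup T$, so reciprocity for $\chi_\gamma$ and $\Lambda_i(x, z)$ gives $\chi_\gamma(\Frob_{\fp_i}) = -\chi_\gamma(\Frob_\fc) \neq 0$.
\end{proof}

We fix such a $t$ and set $d := f(t)$ and $S' := S \cup T \cup \{\fp_0, \dotsc, \fp_s\}$. The class of $d$ is trivial at $v \in S$ and spans $\langle \pi_v \rangle$ at $v \in T$. It is ramified at the $\fp_i$ and is unramified outside $S'$. Therefore, $B_d$ and $J_d$ have good reduction outside $S'$.

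\begin{prop} \label{first}
Let $\xi \colon G_F \to V = B_d[\lambda]$ be a homomorphism that is unramified outside $S'$ and whose class in $H^1(F_v, B_d)$ vanishes for every $v \in S \cup T$. Then
\[
\xi \in \langle \chi_\gamma,\ t - e_1, \dotsc, t - e_s \rangle \otimes V.
\]
\end{prop}

\begin{proof}
At $v \in S$ the twist is trivial and $B$ is a direct factor of $B_d$, so $\xi$ maps into $W \subset H \otimes V$.

At $v \in T$, the kernel of $H^1(F_v, V) \to H^1(F_v, B_d)$ is $B_d(F_v)/\lambda B_d(F_v)$. Its order is $\#V$ because $v \nmid \ell$. Since $v$ splits in $\wt{F}$, an element $\sigma \in G_{F_v}$ acts on $B_d[\lambda^2]$ as $\zeta^{-\chi_d(\sigma)}$, so the coboundary of $b \in B_d[\lambda^2]$ is $\chi_d \otimes \lambda b$. The kernel is therefore $\langle \pi_v \rangle \otimes V$.

By Proposition \ref{t}~(a), subtracting an element of $\langle t - e_1, \dotsc, t - e_s \rangle \otimes V$ preserves these local conditions. We may thus assume that $\xi$ is unramified at $\fp_1, \dotsc, \fp_s$. Reciprocity for $\chi_\gamma$ and the coordinates of $\xi$, combined with Proposition \ref{t}~(b), shows that $\xi$ is then unramified at $\fp_0$, too. Hence $\xi \in Z(T) \otimes V$. Its image in $H \otimes V$ lies in $(U \otimes V) \cap W = 0$, so $\xi \in Z_0(T) \otimes V = \langle \chi_\gamma \rangle \otimes V$.
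\end{proof}

\section{The higher descents} \label{higher}

In this section we pass from $\lambda$-torsion to $\ell^r$-torsion. We write down explicit cochains built from the point $P$, and we show in Proposition \ref{induct} that they account for the whole Selmer group.

\subsection{The modules}
Set
\[
M_J := J_d[\ell^r] \qquad \text{and} \qquad M := B_d[\ell^r].
\]
Both are free over $\cO/\ell^r \cO = \cO/\lambda^{r(\ell - 1)} \cO$. Multiplication by $\ell^r/\lambda$ identifies $M_J/\lambda M_J$ with $J[\lambda]$ and $M/\lambda M$ with $V$; a bar will denote reduction modulo $\lambda$. For $\sigma \in G_F$, define $b(\sigma) \in \bZ/N\bZ$ by $\sigma|_{\wt{F}} = \gamma^{b(\sigma)}$, and set
\[
\kappa(\sigma) := \zeta^{-\chi_d(\sigma)}, \qquad \rho(\sigma) := (\kappa(\sigma) - 1)/\lambda \in \cO.
\]
Then $\sigma$ acts on $M_J$ and on $M$ as $\kappa(\sigma) \gamma^{b(\sigma)}$, where $\gamma$ denotes the untwisted action. This action of $\gamma$ is $\cO$-linear and is trivial modulo $\lambda$. The operator
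\[
\Gamma_b := 1 + \gamma + \dotsb + \gamma^{b - 1}
\]
on $M$ depends only on $b$ modulo $N$, by Proposition \ref{F}~(a). Modulo $\lambda$, we have
\[
\kappa(\sigma) \equiv 1, \qquad \rho(\sigma) \equiv \chi_d(\sigma), \qquad \Gamma_{b(\sigma)} \equiv \chi_\gamma(\sigma).
\]
We fix a cocycle $u \colon G_F \to M_J$ that represents the Kummer class of $P$. By Lemma \ref{kummer}, the homomorphism $(\ov{u}, \chi_d)$ cuts out the field generated over $F$ by the $(t - e_i)^{1/\ell}$. By Proposition \ref{t}~(a), this field has degree $\ell^s$. Thus,
\begin{equation} \label{iso}
(\ov{u}, \chi_d) \colon \Gal\big(F((t - e_1)^{1/\ell}, \dotsc, (t - e_s)^{1/\ell})/F\big) \overset{\sim}{\longrightarrow} J[\lambda] \times \bF_\ell.
\end{equation}

\subsection{The standard cochains}
For $\theta = (\phi, \alpha, \beta) \in \Hom_\cO(M_J, M) \oplus M \oplus M$, we define a cochain $w_\theta \colon G_F \to M$ and its \emph{defect} $D(\theta) = (D_1, D_2)$ by
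\[
w_\theta(\sigma) := \phi(u(\sigma)) + \rho(\sigma) \alpha + \kappa(\sigma) \Gamma_{b(\sigma)} \beta,
\]
\[
D_1 := \gamma \phi - \phi \gamma, \qquad D_2 := (\gamma - 1)\alpha - \lambda \beta.
\]
Both are $\cO$-linear in $\theta$, and $D(\theta) \equiv 0 \bmod \lambda$ for every $\theta$. For a cochain $w$, we write $\partial w(\sigma, \tau) := w(\sigma) + \sigma w(\tau) - w(\sigma\tau)$.

\begin{lemma} \label{std}
The standard cochains have the following properties.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $D(\theta) = \lambda^k(\epsilon, \nu)$ with $\epsilon \in \Hom_\cO(M_J, M)$ and $\nu \in M$, then
\[
\partial w_\theta(\sigma, \tau) \equiv \lambda^k \chi_\gamma(\sigma) \big(\epsilon(u(\tau)) + \chi_d(\tau) \nu\big) \mod \lambda^{k + 1} M.
\]
\item The cochain $w_\theta$ vanishes on the inertia groups outside $S'$. For $v \in S \cup T$, its restriction to $G_{F_v}$ is a cocycle whose class in $H^1(F_v, B_d)$ vanishes.
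\item Every element of $\langle \chi_\gamma,\ t - e_1, \dotsc, t - e_s \rangle \otimes V$ is of the form $\ov{w}_\theta$.
\item If $D(\theta) = 0$, then $\ell^{r - 1} w_\theta$ is a coboundary.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $b \ge 0$ represent $b(\sigma)$. We use that $u$ is a cocycle, that $\rho(\sigma\tau) = \rho(\sigma) + \kappa(\sigma)\rho(\tau)$, and that $\Gamma_{b + b'} = \Gamma_b + \gamma^b \Gamma_{b'}$. The three summands of $w_\theta$ then contribute
\[
\kappa(\sigma)(\gamma^b \phi - \phi \gamma^b) u(\tau), \qquad \kappa(\sigma)\rho(\tau)(\gamma^b - 1)\alpha, \qquad \kappa(\sigma)(1 - \kappa(\tau))\Gamma_b \beta
\]
to $\partial w_\theta(\sigma, \tau)$. Therefore,
\[
\textstyle \partial w_\theta(\sigma, \tau) = \kappa(\sigma) \Big( \sum_{j = 0}^{b - 1} \gamma^j D_1 \gamma^{b - 1 - j} u(\tau) + \rho(\tau) \Gamma_b D_2 \Big),
\]
and the claim follows.

(b) The functions $u$, $\chi_d$, and $b$ vanish on the inertia groups outside $S'$. Let $v \in S \cup T$. Then $b$ vanishes on $G_{F_v}$, so $G_{F_v}$ acts through $\kappa$ on $M_J$ and on $B_d[\ell^{r + 1}]$. In particular, $\phi$ is $G_{F_v}$-equivariant. By Proposition \ref{t}~(c), the restriction of $u$ is a coboundary, and hence so is that of $\phi \circ u$. Finally, on $G_{F_v}$ the cochain $\rho \cdot \alpha$ is the coboundary of any $\alpha' \in B_d[\ell^{r + 1}]$ with $\lambda \alpha' = \alpha$.

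(c) We have $\ov{w}_\theta = \ov{\phi} \circ \ov{u} + \chi_d \otimes \ov{\alpha} + \chi_\gamma \otimes \ov{\beta}$. The reductions $\ov{\phi}$, $\ov{\alpha}$, $\ov{\beta}$ are arbitrary because $M_J$ is free, so \eqref{iso} gives the claim.

(d) Since $\phi$ commutes with $\gamma$, its image is killed by both characteristic polynomials of \S\ref{gamma} evaluated at $\gamma$. Thus, $\ell^{r - 2} \phi = 0$. Since $\lambda \beta = (\gamma - 1)\alpha$, we also have
\[
\lambda \big( \rho(\sigma)\alpha + \kappa(\sigma)\Gamma_{b(\sigma)}\beta \big) = \kappa(\sigma)\gamma^{b(\sigma)}\alpha - \alpha = \sigma\alpha - \alpha.
\]
It remains to note that $\lambda \mid \ell^{r - 1}$.
\end{proof}

\begin{prop} \label{induct}
Every cocycle $w \colon G_F \to M$ that represents an element of $\Sel_{\ell^r} B_d$ equals $w_\theta$ for some $\theta$ with $D(\theta) = 0$.
\end{prop}

\begin{proof}
We show by induction that for $0 \le k \le r(\ell - 1)$ there is a $\theta$ with
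\[
w \equiv w_\theta \bmod \lambda^k \qquad \text{and} \qquad D(\theta) \equiv 0 \bmod \lambda^k.
\]
The case $k = 0$ is trivial, and the case $k = r(\ell - 1)$ is the claim. Suppose that $\theta$ works for some $k < r(\ell - 1)$, and write $D(\theta) = \lambda^k(\epsilon, \nu)$. Consider the cochain
\[
\xi := (\ell^r/\lambda^{k + 1}) (w - w_\theta) \colon G_F \to B_d[\lambda] = V,
\]
that is, the reduction modulo $\lambda$ of $(w - w_\theta)/\lambda^k$. Since $\partial w = 0$, Lemma \ref{std}~(a) gives
\[
\partial \xi = -\chi_\gamma \cup \psi, \qquad \text{where} \qquad \psi := \ov{\epsilon} \circ \ov{u} + \chi_d \otimes \ov{\nu}.
\]
Thus, $\chi_\gamma \cup \psi$ vanishes in $H^2(F, V)$, and hence also in each $H^2(F_{\fp_i}, V)$. At $\fp_i$ the character $\chi_\gamma$ is unramified and nontrivial, so $\psi$ is unramified at every $\fp_i$. On the other hand, \eqref{iso} gives $\psi \in \langle t - e_1, \dotsc, t - e_s \rangle \otimes V$. Proposition \ref{t}~(a) now forces $\psi = 0$. By \eqref{iso} again, $\ov{\epsilon} = 0$ and $\ov{\nu} = 0$, that is,
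\[
D(\theta) \equiv 0 \bmod \lambda^{k + 1}.
\]
Moreover, $\partial \xi = 0$, so $\xi$ is a homomorphism. Since $w$ is a Selmer cocycle, it vanishes on the inertia groups outside $S'$ and its class in every $H^1(F_v, B_d)$ vanishes. By Lemma \ref{std}~(b), Proposition \ref{first} therefore applies to $\xi$. By Lemma \ref{std}~(c), we conclude that $\xi = \ov{w}_{\theta'}$ for some $\theta'$. Since $D(\theta') \equiv 0 \bmod \lambda$, the element $\theta + \lambda^k \theta'$ works for $k + 1$.
\end{proof}

\begin{thm} \label{sharp}
In the setup of {\upshape\S\ref{curve}} and {\upshape\S\ref{gamma}}, there are a finite extension $F/K'$ and a $t \in F$ such that $L := F(f(t)^{1/\ell})$ has degree $\ell$ over $F$ and
\[
\rk J(L) > \rk J(F), \qquad \rk B(L) = \rk B(F).
\]
\end{thm}

\begin{proof}
Ranks are isogeny invariant, so we may take $B$ and $F$ as in Proposition \ref{F} and $t$ as in Proposition \ref{t}. By Proposition \ref{induct} and Lemma \ref{std}~(d), the group $\Sel_{\ell^r} B_d$ is killed by $\ell^{r - 1}$. So is its subgroup $B_d(F)/\ell^r B_d(F)$. Hence $\rk B_d(F) = 0$, and \eqref{new-rank} gives the claim about $B$.

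The point $P \in J(L)$ has infinite order, and a generator of $\Gal(L/F)$ sends it to $\zeta P$. Since $\lambda$ is an isogeny, $P - \zeta P$ has infinite order. Thus, $\Gal(L/F)$ acts nontrivially on $J(L) \otimes \bQ$.
\end{proof}

\section{The proofs of Theorems \ref{main}, \ref{ground}, and \ref{key}} \label{final}

It remains to supply the element $\gamma$ and to deduce the results of the introduction.

\begin{lemma} \label{coprime}
Let $J$ and $B$ be abelian varieties over a number field $K$ with $\Hom_{\ov{K}}(J, B) = 0$. Every open subgroup of $G_K$ contains an element that has no common eigenvalue on $T_\ell J$ and $T_\ell B$.
\end{lemma}

\begin{proof}
After shrinking the subgroup, we may assume that the Zariski closure $G$ of its image in $\mathrm{GL}(V_\ell J \oplus V_\ell B)$ is connected. By \cite{Fal83}, the group $G$ is reductive and $\Hom_G(V_\ell J, V_\ell B) = 0$. If the claim fails, then the resultant of the two characteristic polynomials vanishes on $G$. In that case, over $\ov{\bQ}_\ell$, some weight of a maximal torus occurs in both $V_\ell J$ and $V_\ell B$. By \cite[Cor.~5.11]{Pin98}, the irreducible constituents of the Tate module of an abelian variety are minuscule, that is, the weights of each of them form a single Weyl orbit. Two constituents that share a weight are therefore isomorphic, a contradiction.
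\end{proof}

\subsection{Proof of Theorem \ref{key}} \label{key-pf}
We enlarge $K$ so that $\zeta \in K$ and the curve has a model \eqref{model}, and we set $K' := K$. Since $\cI$ is finite, condition (ii) of \S\ref{gamma} defines an open subgroup of $G_K$. By Lemma \ref{coprime}, this subgroup contains a $\gamma$ that satisfies (i), so Theorem \ref{sharp} applies. \qed

\subsection{Proof of Theorem \ref{main}} \label{main-pf}
Let $B$ be rank equivalent to $A$. Rank equivalence persists over finite extensions, so we may assume that $A$ and $B$ are $K$-isogenous to products of geometrically simple abelian varieties, that those for $A$ are Jacobians of superelliptic curves over $K$, and that all geometric homomorphisms between the factors are defined over $K$. After cancelling the common factors, we are left with rank equivalent $A_0$ and $B_0$ with $\Hom_{\ov{K}}(A_0, B_0) = 0$. We need to show that both vanish.

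A nonzero abelian variety has positive rank over some number field, so if one of them vanishes, then so does the other. If neither does, we apply Theorem \ref{key} to a simple factor $J$ of $A_0$ and to $B_0$. This gives an extension $L/F$ in which the rank of $A_0$ grows and that of $B_0$ does not, a contradiction. \qed

\subsection{Proof of Theorem \ref{ground}} \label{ground-pf}
By \cite{Zar02}, the image of $G_K$ in $\mathrm{GSp}(V_2 J)$ is open, so $\mathrm{End}(J_{\ov{K}}) = \bZ$. Let $B$ be rank equivalent to $J$. By Theorem \ref{main}, we have $\Hom_{\ov{K}}(J, B) \simeq \bZ$. The group $G_K$ acts on this lattice by a character $\eta \colon G_K \to \{\pm 1\}$, and $B$ is $K$-isogenous to the quadratic twist $J^\eta$. We may thus assume that $B = J^\eta$, and we need to show that $\eta = 1$.

Over the splitting field $K'$ of $f$, the curve has a model \eqref{model} with $\ell = 2$: move a branch point to infinity and rescale. Suppose that $\eta$ is nontrivial on $G_{K'}$. The set of $\gamma \in G_{K'}$ with $\eta(\gamma) = -1$ is then nonempty and open, so its image in $\mathrm{GSp}(V_2 J)$ is Zariski dense. Hence it contains a $\gamma$ no two of whose eigenvalues on $V_2 J$ are opposite. Since $\gamma$ acts on $V_2 B$ as $-\gamma$ acts on $V_2 J$, it satisfies \S\ref{gamma}~(i). The $G_K$-module $B[2] = J[2]$ is irreducible because the Galois group of $f$ contains $A_n$. Therefore, $\cI = \{B\}$, and $\gamma$ also satisfies \S\ref{gamma}~(ii). Theorem \ref{sharp} now contradicts rank equivalence. Thus, $\eta$ factors through the Galois group of $f$, which settles case (i).

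In case (ii), it remains to exclude the possibility that $\eta$ cuts out $K(\sqrt{\Delta})$. Here parity suffices. Let $\Sigma$ consist of the places above $2$ and $\infty$, the places of bad reduction of the curve, and the places at which $\Delta$ is not a unit. Choose $c \in K^\times$ that is a nonsquare unit at $v$ and is a square at the other places of $\Sigma$, and set
\[
L := K(\sqrt{c\Delta}), \qquad L' := L(\sqrt{\Delta}) = L(\sqrt{c}).
\]
The place $v$ ramifies in $L$, and the place $v'$ above it is inert in $L'$. All the other places above $\Sigma$ split in $L'/L$, and no place ramifies in $L'/L$. The reduction of the curve at $v'$ is irreducible with a single node, so $J_L$ has conductor exponent $1$ at $v'$. By \cite[Thm.~1.6]{Ces18}, the local root number over an unramified quadratic extension is $-1$ raised to the conductor exponent. Therefore, the global root number of $J_{L'}$ is $-1$.

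By \cite[Thm.~1.1]{Mor23}, the $2$-parity conjecture holds for the base change of a hyperelliptic Jacobian to an everywhere unramified quadratic extension. Thus, the $2^\infty$-Selmer group of $J_{L'}$ has odd corank. Since the Shafarevich--Tate group of $J_{L'}$ is finite (see \cite[\S1]{Geh26}), the integer
\[
\rk J(L') = \rk J(L) + \rk J^\eta(L)
\]
is odd. Hence $J^\eta$ is not rank equivalent to $J$. \qed

\begin{thebibliography}{CSS98}

\bibitem[\v{C}es18]{Ces18}
K. \v{C}esnavi\v{c}ius, \emph{The $\ell$-parity conjecture over the constant quadratic extension}, Math. Proc. Cambridge Philos. Soc. \textbf{165} (2018).

\bibitem[Chi20]{Chi20}
C.-H. Chiu, \emph{Strong Selmer companion elliptic curves}, J. Number Theory \textbf{217} (2020).

\bibitem[CM00]{CM00}
J. E. Cremona and B. Mazur, \emph{Visualizing elements in the Shafarevich--Tate group}, Experiment. Math. \textbf{9} (2000).

\bibitem[CSS98]{CSS98}
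J.-L. Colliot-Th\'{e}l\`{e}ne, A. N. Skorobogatov, and P. Swinnerton-Dyer, \emph{Hasse principle for pencils of curves of genus one whose Jacobians have rational $2$-division points}, Invent. Math. \textbf{134} (1998).

\bibitem[Fal83]{Fal83}
G. Faltings, \emph{Endlichkeitss\"{a}tze f\"{u}r abelsche Variet\"{a}ten \"{u}ber Zahlk\"{o}rpern}, Invent. Math. \textbf{73} (1983).

\bibitem[FR04]{FR04}
M. Fortin and C. Reutenauer, \emph{Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank}, S\'{e}m. Lothar. Combin. \textbf{52} (2004).

\bibitem[Geh26]{Geh26}
T. Gehrunger, \emph{The Parity Conjecture for semistable genus-$2$ Jacobians}, arXiv:2612.48326. The finiteness theorem of OpenAI is cited there as [22, Thm.~1.1].

\bibitem[IQS18]{IQS18}
G. Ivanyos, Y. Qiao, and K. V. Subrahmanyam, \emph{Constructive non-commutative rank computation is in deterministic polynomial time}, Comput. Complexity \textbf{27} (2018).

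\bibitem[Kai23]{Kai23}
W. Kai, \emph{Linear patterns of prime elements in number fields}, arXiv:2306.16983.

\bibitem[Kis04]{Kis04}
H. Kisilevsky, \emph{Rank determines semi-stable conductor}, J. Number Theory \textbf{104} (2004).

\bibitem[KP24]{KP24}
P. Koymans and C. Pagano, \emph{Hilbert's tenth problem via additive combinatorics}, arXiv:2412.01768.

\bibitem[Mil06]{Mil06}
J. S. Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

\bibitem[Mor23]{Mor23}
A. Morgan, \emph{$2$-Selmer parity for hyperelliptic curves in quadratic extensions}, Proc. Lond. Math. Soc. (3) \textbf{127} (2023).

\bibitem[MR10]{MR10}
B. Mazur and K. Rubin, \emph{Ranks of twists of elliptic curves and Hilbert's tenth problem}, Invent. Math. \textbf{181} (2010).

\bibitem[MR15]{MR15}
B. Mazur and K. Rubin, \emph{Selmer companion curves}, Trans. Amer. Math. Soc. \textbf{367} (2015).

\bibitem[Pin98]{Pin98}
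R. Pink, \emph{$\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford--Tate conjecture}, J. Reine Angew. Math. \textbf{495} (1998).

\bibitem[R\'{e}m22]{Rem22}
G. R\'{e}mond, \emph{Propri\'{e}t\'{e}s de la hauteur de Faltings}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{23} (2022).

\bibitem[Sch98]{Sch98}
E. F. Schaefer, \emph{Computing a Selmer group of a Jacobian using functions on the curve}, Math. Ann. \textbf{310} (1998).

\bibitem[Smi22]{Smi22}
A. Smith, \emph{The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families I, II}, preprints (2022).

\bibitem[Sta65]{Sta65}
J. Stallings, \emph{Homology and central series of groups}, J. Algebra \textbf{2} (1965).

\bibitem[Zar02]{Zar02}
Yu. G. Zarhin, \emph{Very simple $2$-adic representations and hyperelliptic Jacobians}, Mosc. Math. J. \textbf{2} (2002).

\bibitem[ZP89]{ZP89}
Yu. G. Zarhin and A. N. Parshin, \emph{Finiteness problems in Diophantine geometry}, Amer. Math. Soc. Transl. Ser. 2 \textbf{143} (1989).

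\bibitem[Zyw25]{Zyw25}
D. Zywina, \emph{Rank one elliptic curves and rank stability}, preprint (2025).

\end{thebibliography}

\end{document}
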